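\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wk}[1]{[\![#1]\!]}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Strong mixing for parabolic stochastic partial differential equations}
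\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\frac12\Delta u+\sigma(u)\eta$ on $\R^d$ with $u(0)\equiv1$, where $\sigma$ is Lipschitz, $\sigma(1)\ne0$, and the Gaussian noise $\eta$ is white in time with spatial covariance measure $f$. Chen, Khoshnevisan, Nualart and Pu left open the problem of finding precise conditions under which $u$ is strongly mixing in space, in the sense of Rosenblatt. For $d=1$, and for every $\sigma$ and $f$, we prove that the field of trajectories $x\mapsto u(\bullet\,,x)$ is strongly mixing if and only if the noise is. For space-time white noise, and in particular for the flat KPZ equation, this field is absolutely regular, and its mixing coefficients at distance $r$ lie between $\e^{-Cr^2}$ and $\e^{-cr^2}$. For $d\ge2$ we prove the same equivalence under a logarithmic integrability condition on the spectral density. When that density is radially nonincreasing, the condition is also necessary for mixing. The key result is that $u$ is a local functional of the noise up to a small error in total variation. Its proof uses a singular feedback control, Girsanov's theorem, and Hardy-space methods.
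\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We study the stochastic heat equation
\begin{equation}\label{SHE}
 \partial_tu=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on }(0\,,\infty)\times\R^d,\qquad u(0)\equiv1.
\end{equation}
Here $\sigma$ is a nonrandom Lipschitz function with $\sigma(1)\neq0$. The noise $\eta$ is centered, Gaussian and white in time. Its spatial covariance is a nonzero, nonnegative, nonnegative-definite tempered measure $f$. Thus the Wiener integrals $W_t(\varphi):=\int_{(0,t)\times\R^d}\varphi\,\d\eta$ satisfy
\[
 \Cov[W_s(\varphi)\,,W_t(\varphi')]=(s\wedge t)\langle\varphi\,,\varphi'\rangle_f,\qquad
 \langle\varphi\,,\varphi'\rangle_f:=\int\varphi\,(\varphi'*f)\,\d x=\frac1{(2\pi)^d}\int\hat\varphi\,\overline{\hat\varphi'}\,\d\hat f .
\]
We assume the reinforced Dalang condition:
\begin{equation}\label{Dalang}
 \int_{\R^d}(1+|z|^2)^{\gamma-1}\hat f(\d z)<\infty\qquad\text{for some }\gamma\in(0\,,1).
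\end{equation}
It ensures that \eqref{SHE} has a unique mild solution, and that this solution has a continuous version \cite{Dalang,SS}. It is no restriction when $d=1$.\footnote{Since $f\ge0$, the integral $\int\e^{-(z-z_0)^2/2}\hat f(\d z)=\sqrt{2\pi}\int\e^{iz_0x-x^2/2}f(\d x)$ is largest at $z_0=0$. So $\hat f$ is bounded on unit intervals, and every $\gamma<1/2$ works.}

The dependence structure of the stationary field $u(t)=\{u(t\,,x)\}_{x\in\R^d}$ has been studied from several directions:
\begin{compactenum}
\item Chen, Khoshnevisan, Nualart and Pu \cite{CKNP1} proved that $u(t)$ is ergodic if $\hat f\{0\}=0$, and gave a criterion for mixing in the sense of ergodic theory.
\item Huang et al \cite{HNV,HNVZ} proved central limit theorems (CLTs) for spatial averages of $u(t)$. Averages of $g(u(t))$ are treated in \cite{CKNP2} for Lipschitz $g$ and finite $f$. Li and Milesis \cite{LM} treat Borel $g$ and space-time white noise.
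\item Conus, Joseph and Khoshnevisan \cite{CJK} approximated $u(t\,,x)$ in $L^k(\Omega)$ by functionals of the noise near $x$.
\end{compactenum}

The classical source of limit theorems for stationary fields is Rosenblatt's \emph{strong mixing} condition \cite{Rosenblatt,Bradley}. It requires that
\[
 \alpha(\mathscr A,\mathscr B):=\sup\{|\P(E\cap F)-\P(E)\P(F)|:E\in\mathscr A,\,F\in\mathscr B\}
\]
be small when $\mathscr A$ and $\mathscr B$ are generated by the field on two distant sets. \emph{Absolute regularity} requires the same of the larger coefficient $\beta(\mathscr A,\mathscr B)$, which is the total variation distance between the joint law and the product law. The problem of finding precise conditions for the strong mixing of $u(t)$ is raised in \cite[\S1]{CKNP2}. It appears again in \cite[\S1]{CKNP3}, where the authors note that no method is available for nonconstant $\sigma$. As far as we know, it has remained open even for $\sigma(u)=u$ with space-time white noise.

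The difficulty is the supremum over \emph{all} events. An observer who knows $u$ exactly on a half line may be able to detect arbitrarily weak signals from far away, and no $L^k(\Omega)$ approximation rules this out. Such detection does occur: if $f$ is a Gaussian density and $\sigma\equiv1$, then $u(t)$ is analytic.

In one dimension our answer reads as follows.

\begin{theorem}\label{th:main}
Let $d=1$ and $t>0$. The $C[0\,,t]$-valued process $x\mapsto u(\bullet\,,x)$ is strongly mixing if and only if
\begin{equation}\label{M}\tag{M}
 \lim_{r\to\infty}\sup\left\{\frac{|\langle\varphi\,,\varphi'\rangle_f|}{\|\varphi\|_f\|\varphi'\|_f}:\ \varphi\in C_c^\infty(-\infty\,,0),\ \varphi'\in C_c^\infty(r\,,\infty)\right\}=0 .
\end{equation}
In particular \eqref{M} implies that $u(t)$ is strongly mixing, and the converse holds when $\sigma$ is constant. If $f=\delta_0$, then the $\alpha$- and $\beta$-coefficients of both processes at distance $r$ lie between $\e^{-Cr^2}$ and $\e^{-cr^2}$ for all large $r$.
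\end{theorem}

The coefficient $\sigma$ may be nonsmooth and unbounded, and it may vanish. Condition \eqref{M} involves neither $\sigma$ nor $t$. It says that the noise is strongly mixing, a Gaussian property that has been analyzed by Kolmogorov and Rozanov \cite{KR}, Helson and Sarason \cite{HS}, and Hayashi \cite{Hayashi}. For instance, if $f$ is the symmetric stable density of index $a\in(0\,,2]$, then the CLT of \cite{CKNP2} holds for every $a$, whereas \eqref{M} holds exactly when $a<1$.

We deduce Theorem \ref{th:main} from a localization theorem in total variation, which holds in all dimensions (Theorem \ref{th:loc}). To prove the latter, we paste together two nearby solutions across a bounded region $D$. We then shift the noise inside $D$ so that the pasting error \emph{never leaves $D$}. The shift is a feedback control whose gain blows up at $\partial D$. It has to lie in the Cameron--Martin space of the noise, and this is where $f$ enters.

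Several ingredients have precedents. Girsanov shifts by feedback are common in the ergodic theory of SPDEs \cite{EMS}, and Wang \cite{Wang} used a gain that blows up at a terminal time. Controlling higher and higher frequencies, at a cost that is repaid by dissipation, is the strategy of Lebeau and Robbiano \cite{LR}; see \cite{HLP} for a stochastic feedback version. Our bump functions come from Ingham's construction \cite{Ingham}. Here the blow-up takes place in space rather than in time.

We end the Introduction with some notation. We fix $t>0$. After changing the signs of $\sigma$ and $\eta$ if necessary, we assume that $\sigma(1)>0$. We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$, $\bm p_r$ for the heat kernel of $\frac12\Delta$, and $\{\mathcal F_s\}$ for the augmented filtration of the noise. The relation $a\lesssim b$ means that $a\le Cb$. Unless we say otherwise, constants may depend on $(d\,,f,\sigma,t)$ and on the order of a moment. Finally, $0/0:=0$.

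\section{Main results}

For $A\subset\R^d$ put
\[
 A_R:=\{x:\dist(x\,,A)<R\},\qquad A^{(r)}:=\{x:\dist(x\,,A)>r\},
\]
and let $N(A)$ be the number of closed unit lattice cubes that meet $\partial A$. We write $u|_A$ for the restriction of $u$ to $[0\,,t]\times A$, and $\U(A)$ for the $\sigma$-algebra that it generates. For open $A$ and $B$, let $\N(A)$ be generated by $\{W_s(\varphi):s\le t,\,\varphi\in C_c^\infty(A)\}$, and define
\[
 \rho_f(A\,,B):=\sup\left\{\frac{|\langle\varphi\,,\varphi'\rangle_f|}{\|\varphi\|_f\|\varphi'\|_f}:\ \varphi\in C_c^\infty(A),\ \varphi'\in C_c^\infty(B)\right\}.
\]
If two jointly Gaussian linear spaces have maximal correlation $\rho$, then $\rho/(2\pi)\le\alpha\le\rho/4$ for the $\sigma$-algebras that they generate \cite{KR}. Therefore
\begin{equation}\label{KR}
 \rho_f(A\,,B)/(2\pi)\le\alpha(\N(A)\,,\N(B))\le\rho_f(A\,,B)/4 .
\end{equation}

\subsection{Localization in total variation}

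For an open set $E$, let $u^E$ solve \eqref{SHE} with $\eta$ replaced by $\bm 1_E\eta$. Picard iteration shows that $u^E$ is $\N(E)$-measurable. We consider three hypotheses:
\begin{compactenum}
\item[(H1)] $d=1$, and $\rho_f((-\infty\,,0)\,,(r_0\,,\infty))<1$ for some $r_0>0$.
\item[(H2)] $\hat f(\d z)\ge\e^{-\omega(|z|)}\d z$ for a nondecreasing $\omega\ge0$ with $\int_1^\infty\omega(r)r^{-2}\,\d r<\infty$.
\item[(H3)] $\hat f(\d z)\ge c(1+|z|)^{-2n_0}\,\d z$ for some $c,n_0>0$.
\end{compactenum}
Clearly (H3) implies (H2). Under (H1), the \emph{admissible} sets are the half lines. Under (H2), they are all sets whose boundary is nonempty and bounded.

\begin{theorem}\label{th:loc}
Assume (H1) or (H2). There exist $r_*<\infty$ and a function $\mathcal E$ such that, for every admissible $A$ and every $R>r_*$,
\[
 d_{\rm TV}\Big(\big(u|_A\,,\,u|_{A^{(r_*)}}\big)\ ,\ \big(u^{A_R}|_A\,,\,u|_{A^{(r_*)}}\big)\Big)\le N(A)\,\mathcal E(R),
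\]
and $\mathcal E(R)=O(R^{-m})$ for every $m$. Under (H3) we can take $\mathcal E(R)=C\e^{-cR^2}$.
\end{theorem}

\subsection{Mixing theorems}

The first consequence is that the solution and the noise have nearly the same mixing coefficients.

\begin{theorem}\label{th:compare}
For all open $A$ and $B$ we have $\alpha(\U(A)\,,\U(B))\ge\alpha(\N(A)\,,\N(B))$. If (H1) or (H2) holds, $A$ and $B$ are admissible, $R,R'>r_*$, and $\dist(A\,,B)\ge R+R'$, then
\[
 \alpha(\U(A)\,,\U(B))\le\alpha(\N(A_R)\,,\N(B_{R'}))+3N(A)\mathcal E(R)+3N(B)\mathcal E(R').
\]
Both inequalities also hold with $\beta$ in place of $\alpha$.
\end{theorem}

\begin{definition}
A \emph{test set} is an open half line if $d=1$, and a nonempty bounded open set if $d\ge2$. A random field is \emph{strongly mixing} if, for every test set $A$, the $\alpha$-coefficient between its restrictions to $A$ and to $A^{(r)}$ tends to $0$ as $r\to\infty$. It is \emph{absolutely regular} if the same is true of the $\beta$-coefficient.
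\end{definition}

For $d=1$ this is the usual definition. For $d\ge2$ it is customary to limit the size of one of the two sets \cite{Bolthausen}. Without such a limit, absolute regularity of a stationary field reduces to finite-range dependence \cite{Bradley89}.

\begin{theorem}\label{th:iff}
Suppose that $d=1$, or that (H2) holds, or that $\hat f$ has a density which is a nonincreasing function of $|z|$. Then the following are equivalent:
\begin{compactenum}
\item[(a)] $\rho_f(A\,,A^{(r)})\to0$ as $r\to\infty$, for every test set $A$;
\item[(b)] $x\mapsto u(\bullet\,,x)\in C[0\,,t]$ is strongly mixing for every $\sigma$ and $t$;
\item[(c)] $x\mapsto u(\bullet\,,x)\in C[0\,,t]$ is strongly mixing for some $\sigma$ and $t$;
\item[(d)] $u(t)$ is strongly mixing for every $\sigma$ and $t$;
\item[(e)] $u(t)$ is strongly mixing for some constant $\sigma$ and some $t$.
\end{compactenum}
Moreover, $x\mapsto u(\bullet\,,x)$ is absolutely regular if and only if $f$ has compact support. In that case its $\beta$-coefficients decay faster than every power of $r$. If (H3) also holds, then the $\alpha$- and $\beta$-coefficients of both fields lie between $\e^{-Cr^2}$ and $\e^{-cr^2}$, for each test set and all large $r$.
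\end{theorem}

Theorem \ref{th:main} is contained in Theorem \ref{th:iff}. Examples are given in \S\ref{sec:ex}.

\begin{remark}
Two questions are not settled here. When $d\ge2$, our hypotheses exclude continuous spectral densities that have zeros and are not radially nonincreasing. And in the case of one fixed time and one fixed nonconstant $\sigma$, we do not claim that (a) is necessary.
\end{remark}

\section{Preliminaries}

\subsection{Weighted estimates for linear equations}

Since $f\ge0$, the seminorm $\|\cdot\|_f$ is monotone on nonnegative functions. For $k\ge2$ and predictable $F$, the Burkholder--Davis--Gundy inequality \cite[\S3.2]{CKNP2} and \eqref{Dalang} give
\begin{equation}\label{BDG}
 \Big\|\int F\,\d\eta\Big\|_k^2\le4k\int\big\|\,\|F(s\,,\bullet)\|_k\big\|_f^2\,\d s,\qquad\|\bm p_r\|_f^2\lesssim r^{\gamma-1}\quad(0<r\le4t).
\end{equation}
Let $F_0,F_1,F_2$ be predictable fields whose $L^k(\Omega)$ norms are bounded by a number $b$. The weak and mild formulations of $\partial_sw=\frac12\Delta w+F_0\eta+F_1+\Div F_2$, $w(0)=0$, are equivalent. The usual heat kernel estimates \cite{SS} give, with $\delta:=\gamma/8$,
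\begin{equation}\label{Holder}
 \|w(s\,,x)-w(s',x')\|_k\lesssim b\,(|s-s'|+|x-x'|)^{2\delta}\qquad(s,s'\le t).
\end{equation}
We always work with continuous versions.

Let $D\subset\R^d$ be open and let $\ell_*\in(0\,,1]$. Consider functions $\ell:\R^d\to[0\,,\ell_*]$ and $\Phi:\R^d\to[0\,,1]$ that are positive exactly on $D$. Given $K\ge4$, define on $D$
\[
 \lambda:=K^2/\ell^2,\qquad\lambda_*:=K^2/\ell_*^2,\qquad V:=\lambda-\lambda_*\ge0 .
\]
We call $(\ell\,,\Phi)$ a \emph{weight} if $\ell$ is $1$-Lipschitz, $\lambda\Phi$ is bounded, and
\begin{equation}\label{weight}
 \frac{\Phi(y)}{\Phi(x)}\vee\frac{(\lambda\Phi)(y)}{(\lambda\Phi)(x)}\le\e^{|x-y|/\ell(x)}\qquad\text{for all }x,y\in D.
\end{equation}
For random fields $F$ that vanish off $D$, and for $g=\Phi$ or $g=\lambda\Phi$, put
\[
 [F]_g:=\sup_{s\le t,\,x\in D}\frac{\|F(s\,,x)\|_k}{\e^{\lambda_*s}g(x)},\qquad
 \wk F:=\sup_{s\le t,\,x\in D}\frac{\big\|\int_0^s\e^{-V(x)r}(\bm p_r*F(s-r))(x)\,\d r\big\|_k}{\e^{\lambda_*s}\Phi(x)} .
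\]
Products such as $VF$ are defined to be $0$ off $D$.

\begin{lemma}\label{lem:lin}
There exist $K$ and $C$, which depend only on $d$, such that the following holds for every weight. First, $\wk F\le C[F]_{\lambda\Phi}$. Second, if $[w]_\Phi$, $[F_0]_\Phi$, $[F_1]_{\lambda\Phi}$, $[F_2]_\Phi$ are finite and
\begin{equation}\label{lin}
 \partial_sw=\tfrac12\Delta w-Vw+F_0\eta+F_1+\Div F_2\quad\text{on }(0\,,t]\times\R^d,\qquad w(0)=0,
\end{equation}
then
\[
 [w]_\Phi\le C_k\lambda_*^{-\gamma/2}[F_0]_\Phi+2\wk{F_1}+C[F_2]_\Phi ,
\]
where $C_k$ depends only on $(k\,,d\,,f,t)$.
\end{lemma}

\begin{proof}
Fix $x\in D$. Since $2|v|/\ell(x)\le|v|^2/(8r)+8r/\ell(x)^2$ and $K\ge4$,
\begin{equation}\label{kernel}
 \e^{-\lambda(x)r/2+2|v|/\ell(x)}\big(\bm p_r(v)+\sqrt r\,|\nabla\bm p_r(v)|\big)\le C\bm p_{4r}(v).
\end{equation}
Define
\begin{equation}\label{Gamma}
 \Gamma_r(y):=\e^{-\lambda(x)r}\bm p_r(x-y)\Phi(y)/\Phi(x).
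\end{equation}
By \eqref{weight} and \eqref{kernel}, $\int_0^\infty\d r\int_D\lambda\Gamma_r\,\d y\le C$. This proves the first assertion.

Now write \eqref{lin} in mild form for the semigroup $\e^{-V(x)r}\bm p_r$, whose killing rate is constant, and evaluate at $x$. This produces the extra drift $(\lambda(x)-\lambda(y))w(s\,,y)$. With $\tau:=|x-y|/\ell(x)$, we have
\[
 |\lambda(x)-\lambda(y)|\Phi(y)\le C\lambda(x)\Phi(x)\tau\e^\tau .
\]
For $\tau\le1/2$ this uses the Lipschitz property of $\ell$, and for $\tau>1/2$ it follows from \eqref{weight}. So the extra drift contributes to $[w]_\Phi$ at most
\[
 C[w]_\Phi\int_0^\infty\lambda(x)\e^{-\lambda(x)r/2}\frac{\sqrt r}{\ell(x)}\,\d r\le\frac CK[w]_\Phi\le\frac12[w]_\Phi
\]
if $K$ is large. By \eqref{BDG} and \eqref{kernel}, the stochastic integral contributes at most
\[
 [F_0]_\Phi\Big(4k\int_0^t\|\Gamma_r\|_f^2\,\d r\Big)^{1/2}\lesssim[F_0]_\Phi\Big(\int_0^\infty\e^{-\lambda_*r}r^{\gamma-1}\,\d r\Big)^{1/2}.
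\]
The divergence term contributes at most $C[F_2]_\Phi\int_0^\infty\e^{-\lambda(x)r/2}r^{-1/2}\,\d r\le C[F_2]_\Phi$.
\end{proof}

The constant $K$ is now fixed. As a first application we record an $L^k(\Omega)$ localization estimate of the type found in \cite{CJK}.

\begin{lemma}\label{lem:Lk}
Uniformly in $E$, $x$ and $s\le t$, we have $\|u^E(s\,,x)-u(s\,,x)\|_k\lesssim\exp\{-c\dist(x\,,E^c)^2\}$.
\end{lemma}

\begin{proof}
We may assume that $R:=\dist(x\,,E^c)$ is large and finite. Take $D=\R^d$, $\ell\equiv\ell_*=1/a$, and $\Phi=\exp\{-a(\dist(\bullet\,,E^c)\wedge R)\}$, so that $V=0$. Then $w:=u^E-u$ solves \eqref{lin} with $F_0=\bm 1_E\sigma(u^E)-\sigma(u)$ and $F_1=F_2=0$. Moreover $[F_0]_\Phi\le\lip(\sigma)[w]_\Phi+C$. For large $a$, Lemma \ref{lem:lin} gives $[w]_\Phi\le C$. Hence $\|w(s\,,x)\|_k\le C\e^{K^2a^2t-aR}$. Choose $a=R/(2K^2t)$.
\end{proof}

\subsection{Shifts of the noise}

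The Cameron--Martin norm of a distribution $h$ is
\[
 \|h\|_*:=\sup\{|\langle h\,,\varphi\rangle|:\varphi\in C_c^\infty(\R^d),\ \|\varphi\|_f\le1\}.
\]
We put $\tn h:=\|h\|_*+\|h\|_\infty$. If $\hat f_{\rm ac}$ denotes the density of the absolutely continuous part of $\hat f$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{CM}
 \|h\|_*^2\le(2\pi)^{-d}\int|\hat h(z)|^2/\hat f_{\rm ac}(z)\,\d z .
\end{equation}
Suppose that $h$ is predictable and that $\tn{h(s)}\le b$ for all $s\le t$. By Girsanov's theorem, there is a probability measure $\mathrm Q$ under which $\eta+h$ has the original law of $\eta$. Its density has all moments, and Pinsker's inequality gives
\begin{equation}\label{Pinsker}
 d_{\rm TV}(\P\,,\mathrm Q)\le b\sqrt t .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $A$ and $B$ be disjoint open sets with $\rho:=\rho_f(A\,,B)<1$, and let $\|h\|_*<\infty$. There is a distribution $h'$ that equals $h$ on $A$, vanishes on $B$, and satisfies $\|h'\|_*\le(1-\rho^2)^{-1/2}\|h\|_*$.
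\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(A)$ and $\varphi'\in C_c^\infty(B)$ we have $\|\varphi+\varphi'\|_f^2\ge(1-\rho^2)\|\varphi\|_f^2$. Extend the functional $\varphi+\varphi'\mapsto\langle h\,,\varphi\rangle$ by the Hahn--Banach theorem.
\end{proof}

\begin{lemma}\label{lem:Krein}
Under (H1), the even function $\omega_0:=\frac12\log^+(1/\hat f_{\rm ac})$ satisfies $\int_\R\omega_0(z)(1+z^2)^{-1}\d z<\infty$.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(\R)$ with $\|\varphi\|_f>0$. The stationary process $X(x):=W_1(\varphi(\bullet-x))$ has spectral measure $|\hat\varphi|^2\hat f/(2\pi)$. If the integral diverges, then by Krein's theorem \cite{DM} every $X(x)$ lies in the closed linear span of $\{X(y):y\le-R\}$, for every $R$. This contradicts (H1).
\end{proof}

\subsection{Non-degeneracy of the coefficient}

Although $\sigma$ may vanish, $\sigma(u)$ is unlikely to be small. For space-time white noise, the finiteness of all negative moments of $|\sigma(u(t\,,x))|$ is proved in \cite[Lemma 4.3]{LM}. The stopping-time argument below goes back to Mueller \cite{Mueller}; see also \cite{MN}.

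\begin{lemma}\label{lem:nondeg}
Let $Q$ be a unit cube and let $m\ge1$. With probability at least $1-C_mM^{-m}$,
\[
 M^{-1}\le\sigma(u(s\,,x))\le M\quad\text{and}\quad|\sigma(u(s\,,x))-\sigma(u(s\,,y))|\le M|x-y|^\delta
\]
for all $s\le t$, $x\in Q$ and $|y-x|\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Z$ solve \eqref{SHE} with a constant initial value $z_0>0$, and with a coefficient that vanishes at $0$ and has Lipschitz constant at most $\lip(\sigma)$. Then $Z\ge0$ by the weak comparison principle \cite{CH}. We claim that, for every $m$,
\begin{equation}\label{smallball}
 \P\{Z(s\,,x)\le\iota z_0\}\le C_m\iota^m,
\end{equation}
uniformly in $\iota>0$, $s\le t$, $x$, $z_0$ and the coefficient.

The Brownian bridge identity, Minkowski's inequality and \eqref{BDG} show that, for $g\ge0$,
\begin{equation}\label{bridge}
 \|\bm p_a(x-\bullet)(\bm p_b*g)\|_f^2\le(\bm p_{a+b}*g)(x)^2\,\|\bm p_{ab/(a+b)}\|_f^2\lesssim(a\wedge b)^{\gamma-1}(\bm p_{a+b}*g)(x)^2 .
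\end{equation}
Let $\tau\le s$ be a stopping time. Picard iteration from time $\tau$, together with \eqref{bridge}, gives the standard bound $\E[Z(\tau+b\,,y)^2\mid\mathcal F_\tau]\lesssim(\bm p_b*Z(\tau))(y)^2$ for $b\le t$; see \cite{CH}. Consider the continuous martingale $Y_r:=(\bm p_{s-r}*Z(r))(x)$, $r\le s$. A second use of \eqref{bridge} yields
\[
 \E[(Y_{(\tau+b)\wedge s}-Y_\tau)^2\mid\mathcal F_\tau]\lesssim b^\gamma Y_\tau^2 .
\]
Let $\tau_i$ be the time at which $Y$ first hits $2^{-i}z_0$, with $\tau_i:=\infty$ if there is none. By Doob's inequality, $\P(\tau_{i+1}-\tau_i\le b\mid\mathcal F_{\tau_i})\lesssim b^\gamma$ on $\{\tau_i<\infty\}$. If $\tau_n\le s$, then at least half of the first $n$ gaps are at most $2t/n$. Hence $\P\{\tau_n\le s\}\le2^n(Cn^{-\gamma})^{n/2}$, which implies \eqref{smallball}.

\emph{Step 2.} Let $0<\iota<\sigma(1)/2$, and let $(x_-,x_+)$ be the component of $\{\sigma>\iota\}$ that contains $1$. If $x_\pm$ is finite, then $\sigma(x_\pm)=\iota$ and $|x_\pm-1|\ge\sigma(1)/(2\lip(\sigma))$. Let $u_\iota$ solve \eqref{SHE} with coefficient $\sigma-\iota$. Gronwall's lemma gives $\|u-u_\iota\|_k\lesssim\iota$. Step 1 applies to $u_\iota-x_-$ and to $x_+-u_\iota$ whenever the endpoint is finite. If $\sigma(u(s\,,x))\le\iota$, then either $|u-u_\iota|\ge\sqrt\iota$ at $(s\,,x)$, or one of these two fields is at most $\sqrt\iota$ there. Therefore $\P\{\sigma(u(s\,,x))\le\iota\}\le C_m\iota^m$ for every $m$.

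\emph{Step 3.} By \eqref{Holder} and Kolmogorov's theorem, the space-time $\delta$-H\"older norm of $\sigma(u)$ on a compact set has all moments. This gives the two upper bounds. For the lower bound, apply Step 2 with $\iota=2/M$ at each point of a grid of mesh $cM^{-2/\delta}$.
\end{proof}

\begin{lemma}\label{lem:recover}
If $A$ is open, then $\N(A)\subset\U(A)$ up to null sets.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(A)$, the weak form of \eqref{SHE} shows that $Y_s(\varphi):=\int_{(0,s)\times\R^d}\varphi\,\sigma(u)\,\d\eta$ is $\U(A)$-measurable. Write $\varphi=\sum_i\varphi_i$ by means of a fine partition of unity, pick $x_i$ in the support of $\varphi_i$, and let $(s_j)$ be a fine partition of $[0\,,s]$. The sum
\[
 \sum_{i,j}\frac{Y_{s_{j+1}}(\varphi_i)-Y_{s_j}(\varphi_i)}{\sigma(u(s_j\,,x_i))}
\]
is a stochastic integral. By Lemma \ref{lem:nondeg}, $\sigma(u)$ is a.s.\ continuous and strictly positive. So the integrand, which is supported in the support of $\varphi$, converges uniformly to $\varphi$ a.s.\ as the meshes tend to $0$. Hence the sum converges to $W_s(\varphi)$ in probability.
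\end{proof}

\section{Construction of the controls}\label{sec:atoms}

This section is deterministic. We fix an admissible set $A$. No constant will depend on it.

\subsection{The collar and its atoms}

Under (H2) put $r_0:=0$. Choose $r_*$ and a smooth unimodal function $\psi_0:\R\to[-1\,,1]$, constant near $\pm\infty$, with these properties:
\begin{compactitem}
\item $|\psi_0'|\le1$ and $\{\psi_0>0\}=(2\,,r_*-1)$;
\item $|\psi_0'|=1$ within distance $1/2$ of the two endpoints of that interval;
\item $\psi_0=1$ on an interval $I$ of length $r_0+2$.
\end{compactitem}
Let $\chi_0:\R\to[0\,,1]$ be smooth, equal to $1$ to the left of $I$, and equal to $0$ to its right. Let $\mathfrak d$ be the convolution of $\dist(\bullet\,,A)$ with a fixed smooth even probability density supported in the unit ball. Define
\[
 \psi:=\psi_0(\mathfrak d),\qquad\chi:=\chi_0(\mathfrak d),\qquad D:=\{\psi>0\}.
\]
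Then $|\nabla\psi|\le1$, and the first two derivatives of $\psi$ and $\chi$ are bounded. The \emph{collar} $D$ is disjoint from $A\cup A^{(r_*)}$ and is covered by $CN(A)$ unit cubes. Also, $\chi=1$ on $A$, $\chi=0$ on $A^{(r_*)}$, and $\psi=1$ wherever $0<\chi<1$.

A \emph{profile} is a function $\ell_0\in C^1(0\,,1]$ with $\ell_0(0+)=0$ and $0<\ell_0'\le1/3$. Given a profile, put $\Phi_0(s):=\exp\{-\int_s^1\d r/\ell_0(r)\}$, and extend both functions by $0$ to $s\le0$. For $\ell_*\le\ell_0(1)$ define
\begin{equation}\label{lPhi}
 \ell:=\ell_0(\psi)\wedge\ell_*,\qquad\Phi:=\Phi_0(\psi).
\end{equation}

Let us check that $(\ell\,,\Phi)$ is a weight. The concavity of $\log\Phi_0$ gives the first bound in \eqref{weight}. Since $\Phi_0/\ell_0^3$ is nondecreasing, $\lambda\Phi$ is a nondecreasing function of $\psi$, is at most $\lambda_*$, and tends to $0$ as $\psi\downarrow0$. This gives the second bound in \eqref{weight} when $\psi(y)\le\psi(x)$. When $\psi(y)>\psi(x)$ we have $\lambda(y)\le\lambda(x)$, and the second bound follows from the first. Note also that $|\nabla\Phi|\le\Phi/\ell$ on $D$.

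The feedback that we would like to apply is $-Vw$, but in general it is too rough to be a Cameron--Martin shift. We therefore replace each point mass by a smoother object.

\begin{definition}
Let $0<\theta\le\varepsilon$, $y\in D$, and $\varrho_y:=\theta\ell(y)$. An \emph{atom at $y$} is a continuous function $a_y$ that vanishes off $D$, such that $\tilde a_y:=a_y\Phi(y)/\Phi$ satisfies
\begin{equation}\label{atom}
 |\tilde a_y(x)|\le C_0\varrho_y^{-d}(1+|x-y|/\varrho_y)^{-d-5}\quad(x\in D),\qquad\Big|\int_D\tilde a_y\,\d x-1\Big|\le\varepsilon .
\end{equation}
Here $C_0$ is a sufficiently large constant that depends only on $d$.
\end{definition}

\begin{proposition}\label{pr:atoms}
Fix $\varepsilon\in(0\,,1/5]$. Assume either that (H1) or (H2) holds and $\theta=\varepsilon$, or that (H3) holds and $\theta\in(0\,,\varepsilon/3]$ is arbitrary. There exist a profile and constants $\ell_1,C>0$, independent of $\theta$ in the last case, with the following property. If $\ell_*\le\ell_1$, then every $y\in D$ with $V(y)>0$ has an atom such that
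\begin{equation}\label{cost}
 \lambda(y)\Phi(y)^{1/2}\tn{a_y}\le C\theta^{-C}.
\end{equation}
\end{proposition}

An atom at $y$ also serves at all nearby points if we double the right-hand sides of \eqref{atom} and \eqref{cost}. So in applications we may assume that $y\mapsto a_y$ is measurable and takes countably many values.

\begin{proof}[Proof of Proposition \ref{pr:atoms} under (H3)]
Take $\ell_0(s)=s/L$ with $L=2(d+n_0+2)$, so that $\Phi_0(s)=s^L$. Let $a_y$ be a fixed smooth probability density on the unit ball, rescaled to the ball of radius $\varrho_y$ about $y$. On that ball $|\log(\Phi/\Phi(y))|\le2\theta$, which gives \eqref{atom}. By \eqref{CM}, $\tn{a_y}\lesssim\varrho_y^{-d-n_0}$, which gives \eqref{cost}.
\end{proof}

\subsection{A profile adapted to the noise}

In the two remaining cases, the profile and the atoms are built from a single summable sequence. Under (H2), put $m(r):=\log(\e+r)+\omega(r)$. Under (H1), put
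\[
 \vartheta(r):=\frac1\pi\int_\R\frac{\omega_0(z)}{r^2+z^2}\,\d z,\qquad m(r):=\log(\e+r)-r^2\vartheta'(r)=\log(\e+r)+\frac2\pi\int_\R\frac{r^3\omega_0(z)}{(r^2+z^2)^2}\,\d z .
\]
Let $m_i$ be the supremum of $m$ on $[2^i,2^{i+1}]$. Then $\sum_{i\ge0}2^{-i}m_i<\infty$. Under (H2) this follows from the monotonicity of $\omega$. Under (H1) it holds because $m$ varies by a bounded factor on each dyadic interval, and $\vartheta(1)<\infty$ by Lemma \ref{lem:Krein}.

Let $(c_j)$ consist of $\lceil4m_i\rceil$ copies of $2^{-i}$ for each $i\ge0$. This sequence is summable. Define
\[
 H(p):=\sum_j\log(1+c_jp),\qquad n(p):=-p^2H''(p)=\sum_j\Big(\frac{c_jp}{1+c_jp}\Big)^2 .
\]
Then $n(p)\ge m(p)$ for $p\ge1$, $n(cp)\le c^2n(p)$ for $c\ge1$, and $n(p)=o(p)$ as $p\to\infty$.

For $\mu\ge1$ we write $n:=n(\mu)$ and $b_j:=c_j/(1+c_j\mu)$, so that $b_j\mu<1$, $n=\mu^2\sum b_j^2\ge1$, and $\mu\le\e^n$. Put
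\[
 \Lambda(q):=\sum_j\min(b_j^2q^2,b_j|q|),\qquad T(\zeta):=\frac12\sum_j\log(1+b_j^2\zeta^2/3).
\]
The following bounds hold term by term:
\begin{equation}\label{LT}
\begin{gathered}
 n\min(q^2/\mu^2,|q|/\mu)\le\Lambda(q)\le nq^2/\mu^2,\qquad\Lambda(cq)\le c^2\Lambda(q)\quad(c\ge1),\\
 \frac n2\log\Big(1+\frac{\zeta^2}{3\mu^2}\Big)\le T(\zeta)\le\frac{n\zeta^2}{6\mu^2},\qquad\sum_j\min(1\,,b_j^2\zeta^2)\le7T(\zeta).
\end{gathered}
\end{equation}

\emph{The profile.} Let $L\ge3\vee(1/H'(1))$. For $s\in(0\,,1]$ put $\ell_0(s):=1/\mu$, where $\mu\ge1$ solves $LH'(\mu)=s$. Then $\ell_0'(s)=1/(Ln)$, so $\ell_0$ is a profile and $\ell_0'(0+)=0$. Differentiation shows that $\Phi_0(s)$ is a constant multiple of $\inf_{p\ge0}\exp\{ps-LH(p)\}$ on $(0\,,1]$. Both expressions vanish for $s\le0$.

From now on, $y$ is a point with $V(y)>0$, and we write $\mu:=1/\ell(y)=1/\ell_0(\psi(y))$ and $\varrho:=\varrho_y=\varepsilon/\mu$. By decreasing $\ell_1$ we may assume that $\mu$ is as large as we please. With $q=p-\mu$, we have
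\[
 H(\mu)+qH'(\mu)-H(p)=\sum_j[b_jq-\log(1+b_jq)]\ge\Lambda(q)/4 .
\]
This inequality, and its special case $p=0$, give
\begin{equation}\label{Legendre}
 \frac{\Phi_0(s)}{\Phi(y)}\ge\inf_{p\ge0}\exp\Big\{p(s-\psi(y))+\frac L4\Lambda(p-\mu)\Big\}\quad(s\le1),\qquad\Phi(y)\le C_L\e^{-Ln/4}.
\end{equation}

\emph{The bump functions.} Let $J\ge4$ be an even integer, which will be chosen before $L$. Let $\pi_\mu$ be the density of $\sum_j\sum_{i=1}^Jb_jU_{ij}$, where the $U_{ij}$ are independent and uniform on $[-1\,,1]$. It is supported in $[-JH'(\mu)\,,JH'(\mu)]$. For real $a$ and $b$ we have $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$, $\sinh^2a\le a^2\cosh^2a$, and $\sin^2b\le b^2/(1+b^2/3)$. Hence
\[
 \Big|\frac{\sinh(a+ib)}{a+ib}\Big|\le\frac{\cosh a}{\sqrt{1+b^2/3}},\qquad\text{so that}\qquad
 \Big|\int\pi_\mu(v)\e^{-(q+i\zeta)v}\,\d v\Big|\le\e^{J\Lambda(q)-JT(\zeta)}.
\]
Since $J$ is even, $\pi_\mu$ is largest at $0$. Its variance is $Jn/(3\mu^2)$, so $\pi_\mu(0)\ge c\mu/\sqrt{Jn}$. By \eqref{LT}, $\int|\zeta|^i\e^{-JT(\zeta)}\d\zeta\le C(\mu/\sqrt{Jn})^{1+i}$ for $i=0,1$. Fourier inversion now shows that $\Theta:=\pi_\mu/\pi_\mu(0)\le1$ satisfies
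\begin{equation}\label{Theta}
 \Theta(v)\le C\e^{J\Lambda(q)-|q||v|}\quad\text{for all }q\in\R,\qquad|\Theta(v)-1|\le C\mu|v|/\sqrt n ,
\end{equation}
with an absolute constant $C$.

Fix a real Schwartz function $\varsigma$ on $\R$ that has integral $1$ and whose Fourier transform is supported in $[-1\,,1]$. For $|\nu|\le\mu$ define
\[
 g_\nu(v):=\e^{\nu v}\varrho^{-1}\varsigma(v/\varrho)\Theta(v),\qquad G_\nu(p):=\int g_\nu(v)\e^{-pv}\,\d v .
\]
Multiplication by $\varsigma(v/\varrho)$ moves frequencies by at most $1/\varrho$. Therefore
\begin{equation}\label{G}
 |G_\nu(\xi+i\zeta)|\le C_{J,\varepsilon}\sqrt n\,\exp\big\{J\Lambda(\xi-\nu)-JT(\zeta/2)\bm 1_{\{|\zeta|\ge2/\varrho\}}\big\}.
\end{equation}

The next lemma does not use any property of $f$.

\begin{lemma}\label{lem:ideal}
Let $L\ge8dJ$ and $a(x):=\prod_{i=1}^dg_{\mu\partial_i\psi(y)}(x_i-y_i)$. For large $\mu$, the function $a$ vanishes off $D$ and satisfies \eqref{atom} with $C_0/2$ and $\varepsilon/2$ on the right-hand sides.
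\end{lemma}

\begin{proof}
Let $v:=x-y$. Apply \eqref{Theta} to the largest coordinate of $v$ twice: once with $2\sqrt d\,q$ in place of $q$, and once with the value that is optimal for the bound $\Lambda(q)\le nq^2/\mu^2$. The geometric mean of the two results is
\[
 \prod_i\Theta(v_i)\le C\exp\Big\{2dJ\Lambda(q)-|q||v|-\frac{\mu^2|v|^2}{8dJn}\Big\}.
\]
On the other hand,
\[
 (\mu+q)(\psi(x)-\psi(y))\ge\mu\nabla\psi(y)\cdot v-C\mu|v|^2-|q||v| .
\]
Since $n=o(\mu)$, these bounds and \eqref{Legendre} show that for large $\mu$,
\[
 \e^{\mu\nabla\psi(y)\cdot v}\prod_i\Theta(v_i)\le C\,\Phi(x)/\Phi(y)\qquad\text{for all }x\in\R^d,
\]
with an absolute constant $C$. So $a$ vanishes off $D$, and the first bound in \eqref{atom} follows from the decay of $\varsigma$.

Suppose now that $|v|/\varrho$ stays bounded as $\mu\to\infty$. Then $\Theta(v_i)\to1$ by \eqref{Theta}. Also $\log(\Phi(x)/\Phi(y))-\mu\nabla\psi(y)\cdot v\to0$, because $\ell_0'(0+)=0$. By dominated convergence, $\int_Da\,\Phi(y)/\Phi\to1$ uniformly in $y$.
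\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:atoms} under (H2)]
Take $J:=112d$, and let $a_y$ be the function of Lemma \ref{lem:ideal}. Since $\Lambda(\nu)\le n$ for $|\nu|\le\mu$, \eqref{G} gives
\[
 |\hat a_y(z)|\le\exp\big\{Cn-JT\big(|z|/(2\sqrt d)\big)\bm 1_{\{|z|\ge2\sqrt d/\varrho\}}\big\}.
\]
For $|z|\le2\sqrt d/\varrho$ we have $\omega(|z|)\le n(2\sqrt d/\varrho)\le Cn$. For larger $|z|$, the bound $b_j\ge\frac12\min(c_j\,,1/\mu)$ and \eqref{LT} give
\[
 \omega(|z|)\le n(|z|)\le4\sum_j\min(1\,,b_j^2|z|^2)\le JT\big(|z|/(2\sqrt d)\big).
\]
Now \eqref{CM}, \eqref{LT} and $\mu\le\e^n$ yield $\tn{a_y}\le\e^{Cn}$, where $C$ does not depend on $L$. Since $\lambda(y)\le K^2\e^{2n}$, the second bound in \eqref{Legendre} implies \eqref{cost} once $L$ is large.
\end{proof}

\subsection{The one-dimensional case}

Under (H1) the function $\hat f_{\rm ac}$ may vanish, and $\|g_\mu\|_*$ may be infinite. We will correct $g_\mu$ by a function that is large only on the inner side of $y$, where $\Phi$ is much larger than $\Phi(y)$.

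\begin{proof}[Proof of Proposition \ref{pr:atoms} under (H1)]
Here $D$ is a bounded interval. By translation and reflection, we may assume that its left endpoint is $0$ and that $y$ is close to $0$. Thus $\Phi(x)=\Phi_0(x)$ for $x\le1/2$, and $\psi(y)=y$. We write $p=\xi+i\zeta$ with $\xi\ge0$, and $q:=\xi-\mu$. No constant in Steps 1--3 depends on $L$.

\emph{Step 1: an outer function.} Define
\[
 O(p):=\exp\Big\{-\frac1\pi\int_\R\frac{p\,\omega_0(z)}{p^2+z^2}\,\d z\Big\},\qquad
 O_\mu(p):=O(p)\,\e^{p\vartheta(\mu)}\,\frac{1-\e^{-p/\mu}}{p/\mu}.
\]
Both functions are analytic and free of zeros for $\xi>0$. The function $-\log|O|$ is the Poisson integral of $\omega_0$. So $|O|\le1$, and $|O(i\zeta)|^2\le\hat f_{\rm ac}(\zeta)$ a.e. We have
\[
 p\vartheta(\mu)+\log O(p)=\frac1\pi\int_\R\frac{p(p^2-\mu^2)\,\omega_0(z)}{(\mu^2+z^2)(p^2+z^2)}\,\d z .
\]
If $p/\mu$ stays in a compact subset of the open right half plane, then $|p^2+z^2|\ge c(\mu^2+z^2)$. Hence
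\begin{equation}\label{O1}
 \big|\log|O_\mu(p)|\big|\le Cm(\mu)\le Cn\qquad\text{for such }p .
\end{equation}

For general $p$, convexity gives $\mathrm{Re}\,[p/(p^2+z^2)]\ge\xi/(|p|^2+z^2)$. Therefore $\log|O_\mu(p)|\le\xi(\vartheta(\mu)-\vartheta(|p|))$, which is nonpositive if $|p|\le\mu$. If $|p|>\mu$, then $-\vartheta'\le-H''$ on $[\mu\,,|p|]$, so that
\[
 \log|O_\mu(p)|\le\xi(H'(\mu)-H'(|p|))\le\sum_jb_j\xi\min(1\,,b_j|p|)\le2\Lambda(\xi)+\sum_j\min(1\,,b_j^2\zeta^2).
\]
In both cases \eqref{LT} yields
\begin{equation}\label{O2}
 \log|O_\mu(p)|\le C\big(n+\Lambda(q)+T(\zeta/2)\big).
\end{equation}

\emph{Step 2: an approximate inverse.} Let $\mathcal R:=\{\mu/2\le\xi\le2\mu,\ |\zeta|\le2/\varrho\}$. There are numbers $0<P_1<P_2<P$, which depend only on $\varepsilon$, such that $\mathcal R$ lies in the disc of center $P\mu$ and radius $P_1\mu$. Let $Q$ be the Taylor polynomial of $1/O_\mu$ at $P\mu$ of degree $\lceil C'n\rceil$. Apply \eqref{O1} and Cauchy's estimates on the disc of radius $P_2\mu$. For $C'$ large we find that
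\[
 |O_\mu Q-1|\le\e^{-9n}\quad\text{on }\mathcal R,\qquad|Q(p)|\le(2+|p|/\mu)^{Cn}\quad\text{for all }p .
\]
By \eqref{LT} and \eqref{O2}, there is a constant $C_1$, which depends only on $\varepsilon$, such that
\begin{equation}\label{OQ}
 |Q(p)|\vee|O_\mu(p)Q(p)|\le\exp\big\{C_1\big(n+\Lambda(q)+T(\zeta/2)\big)\big\}.
\end{equation}
We now fix an even integer $J\ge2C_1+13$.

\emph{Step 3: the corrected bump.} Let $E:=(O_\mu Q-1)G_\mu$. We claim that for some constant $C_2$,
\[
 |E(p)|\le C\sqrt n\,\exp\big\{-9n+C_2\Lambda(q)-4T(\zeta/2)\bm 1_{\{|\zeta|\ge2/\varrho\}}\big\}.
\]
There are three cases.
\begin{compactitem}
\item On $\mathcal R$, the claim follows from Step 2 and \eqref{G}.
\item If $|\zeta|\ge2/\varrho$, then $T(\zeta/2)\ge n$ because $\varepsilon\le1/5$. The claim follows from \eqref{G}, \eqref{OQ} and the choice of $J$.
\item Otherwise $|q|\ge\mu/2$ and $|\zeta|<2/\varrho$. Then $n+T(\zeta/2)\le C\Lambda(q)$ by \eqref{LT}, and we use \eqref{G} and \eqref{OQ} again.
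\end{compactitem}
Since $\mu\le\e^n$, it follows that $\int|E(\xi+i\zeta)|\,\d\zeta\le\e^{-6n+C_2\Lambda(\xi-\mu)}$ for all $\xi\ge0$ when $\mu$ is large.

Define the real functions
\[
 \kappa_0(v):=\frac1{2\pi}\int_\R(OQG_\mu)(i\zeta)\,\e^{i\zeta(v+\vartheta(\mu))}\,\d\zeta,\qquad\kappa:=\kappa_0*\mu\bm 1_{[0,1/\mu]} .
\]
By \eqref{CM}, \eqref{G} and \eqref{OQ},
\[
 \|\kappa_0\|_*^2\le\int|(QG_\mu)(i\zeta)|^2\,\d\zeta\le\e^{Cn}.
\]
Moreover, $\kappa(v)-g_\mu(v)=(2\pi)^{-1}\int E(i\zeta)\e^{i\zeta v}\,\d\zeta$. Our bound on $E$ allows us to move the contour to any vertical line with $\xi\ge0$. Thus
\begin{equation}\label{kappa}
 |\kappa(v)-g_\mu(v)|\le\e^{-6n}\inf_{\xi\ge0}\exp\{\xi v+C_2\Lambda(\xi-\mu)\}.
\end{equation}

\emph{Step 4: truncation.} Let $[x_1\,,x_1+r_0+2]$ be an interval on which $\psi=1$. Lemma \ref{lem:cut} provides $h'$ with $\|h'\|_*\le\e^{Cn}$ that equals $\kappa_0(\bullet-y)$ on $(-\infty\,,x_1)$ and vanishes on $(x_1+r_0\,,\infty)$. For $\varphi$ supported in a unit interval we have $\|\varphi\|_f^2\le f([-1\,,1])\|\varphi\|_{L^2}^2$. So $h'$ is a function whose $L^2$ norm on each unit interval is at most $\e^{Cn}$.

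Put $a_y:=h'*\mu\bm 1_{[0,1/\mu]}$. This function is continuous, equals $\kappa(\bullet-y)$ on $(-\infty\,,x_1)$, and vanishes beyond $x_1+r_0+1$. It satisfies $\tn{a_y}\le\e^{Cn}$ with $C$ independent of $L$.

Finally, choose $L\ge8J\vee4C_2$ large, and then $\ell_1$ small. As before, \eqref{cost} follows from \eqref{Legendre}. We also have
\[
 |a_y(x)-g_\mu(x-y)|\le\e^{-6n}\Phi(x)/\Phi(y)\qquad\text{for all }x\in\R .
\]
For $x\le1/2$, this follows from \eqref{kappa} and \eqref{Legendre}. For $x>1/2$ we have $g_\mu(x-y)=0$, and $\Phi(x)\ge\Phi_0(1/2)$ wherever $a_y(x)\neq0$; so it follows from $\Phi(y)\le C_L\e^{-Ln/4}$.

In particular $a_y$ vanishes off $D$. On $D$, the first right-hand side in \eqref{atom} is at least $c\varrho^5\ge c'\e^{-5n}$. Lemma \ref{lem:ideal} therefore shows that $a_y$ is an atom.
\end{proof}

\section{Proof of Theorem \ref{th:loc}}

We keep the notation of \S\ref{sec:atoms} and fix $k>(d+1)/\delta$. Two lemmas come first. One solves the equation with the ideal feedback $-Vw$, and the other shows that atoms imitate this feedback.

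\begin{lemma}\label{lem:exist}
For the weight \eqref{lPhi}, suppose that $[F_0]_\Phi$, $[F_1]_{\lambda\Phi}$ and $[F_2]_\Phi$ are finite. Then \eqref{lin} has a unique solution $w=\mathcal G(F_0\,,F_1\,,F_2)$ that vanishes off $D$ and satisfies $[w]_\Phi<\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:lin}. For existence, replace $\psi$ by $\psi\vee j^{-1}$ in \eqref{lPhi}. This gives a weight $(\ell_j\,,\Phi_j)$ on all of $\R^d$, with $V_j$ bounded, $\inf\Phi_j>0$, $\Phi_j\ge\Phi$ and $\lambda_j\Phi_j\ge\lambda\Phi$. Let $w_j$ solve \eqref{lin} with potential $V_j$. By Lemma \ref{lem:lin}, $\|w_j(s\,,x)\|_k\le C\Phi_j(x)$ uniformly in $j$.

Let $o_j$ be the value of $\lambda\Phi$ on $\{\psi=1/j\}$, and recall that $o_j\to0$. For $i>j$, the difference $w_i-w_j$ solves the heat equation with potential $V_j\ge0$ and source $(V_j-V_i)w_i$. This source vanishes on $\{\psi\ge1/j\}$, and elsewhere its $L^k(\Omega)$ norm is at most $Co_j$. By the Feynman--Kac formula, $w_j$ converges uniformly in $L^k(\Omega)$ to a field $w$ with $\|w\|_k\le C\Phi$. The same splitting of $\R^d$ shows that $V_jw_j\to Vw$ uniformly in $L^k(\Omega)$. So $w$ solves \eqref{lin}.
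\end{proof}

\begin{lemma}\label{lem:imitate}
Let $a_y$ be the atoms of Proposition \ref{pr:atoms}. Let $S$ be a predictable field, bounded above and below by positive constants, such that
\begin{equation}\label{S}
 |S(s\,,x)/S(s\,,y)-1|\le\varepsilon(1+|x-y|/\varrho_y)\qquad\text{for all }s\le t\text{ and }x,y\in D.
\end{equation}
For $[w]_\Phi<\infty$ define
\[
 h_w(s\,,x):=-\int_{\{V>0\}}\frac{V(y)w(s\,,y)}{S(s\,,y)}\,a_y(x)\,\d y .
\]
Then $[Sh_w]_{\lambda\Phi}\le C[w]_\Phi$ and $\wk{Vw+Sh_w}\le C\varepsilon[w]_\Phi$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend only on $d$. Put $c_y(s\,,x):=\tilde a_y(x)S(s\,,x)/S(s\,,y)$, so that
\[
 (Sh_w)(s\,,x)=-\Phi(x)\int V(y)\frac{w(s\,,y)}{\Phi(y)}\,c_y(s\,,x)\,\d y .
\]
By \eqref{atom} and \eqref{S},
\[
 |c_y(s\,,x)|\lesssim m_y(x):=\varrho_y^{-d}(1+|x-y|/\varrho_y)^{-d-4},\qquad\Big|\int_Dc_y(s\,,x)\,\d x-1\Big|\lesssim\varepsilon .
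\]

Call a pair $(y\,,x')$ \emph{far} if $|x'-y|>\ell(y)/2$, and \emph{near} otherwise. For a far pair, $\ell(y)\vee\ell(x')\le3|x'-y|$, and so $\lambda(y)m_y(x')\lesssim\theta^4|x'-y|^{-d-2}$. Hence
\begin{equation}\label{far}
 \int_{\rm far}m_y(x')\,\d x'\lesssim\theta^4,\qquad\int_{\rm far}\lambda(y)m_y(x')\,\d y\lesssim\theta^4\lambda(x').
\end{equation}
For a near pair $(y\,,y+v)$, the function $\ell$ is comparable to $\ell(y)$ on the segment between the two points. Hence
\begin{equation}\label{near}
 \lambda(y)m_y(y+v)\lesssim\lambda(y')m_{y'}(y'+v)\qquad\text{for every $y'$ on that segment.}
\end{equation}
These two estimates give $\int\lambda(y)m_y(x)\,\d y\lesssim\lambda(x)$, which proves the first assertion.

Now fix $x\in D$, and recall $\Gamma_r$ from \eqref{Gamma}. By \eqref{weight}, \eqref{kernel}, $|\nabla\Phi|\le\Phi/\ell$, and $\ell(y)\le\ell(x)\e^{|x-y|/\ell(x)}$,
\begin{equation}\label{gradG}
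 \int_0^\infty\d r\int_D\lambda\,(\Gamma_r+\ell|\nabla\Gamma_r|)\,\d y\lesssim\int_0^\infty\lambda(x)\e^{-\lambda(x)r/2}\Big(1+\frac{\ell(x)}{\sqrt r}\Big)\d r\lesssim1 .
\end{equation}
The ratio that defines $\wk{Vw+Sh_w}$ at $(s\,,x)$ is the $L^k(\Omega)$ norm of
\[
 \int_0^s\d r\int\d y\ V(y)\frac{w(s-r\,,y)}{\e^{\lambda_*(s-r)}\Phi(y)}\Big\{\Gamma_r(y)-\int_D\Gamma_r(x')c_y(s-r\,,x')\,\d x'\Big\}.
\]
Up to a constant, the expression in braces is bounded by the nonrandom quantity
\[
 \varepsilon\Gamma_r(y)+\int_D|\Gamma_r(x')-\Gamma_r(y)|\,m_y(x')\,\d x' .
\]
We integrate this against $\lambda(y)\,\d y$. By \eqref{far}, the far pairs contribute $\lesssim\theta^4\int\lambda\Gamma_r$. For the near pairs we use
\[
 |\Gamma_r(y+v)-\Gamma_r(y)|\le|v|\int_0^1|\nabla\Gamma_r(y+\tau v)|\,\d\tau,
\]
substitute $y'=y+\tau v$, and apply \eqref{near}. They contribute $\lesssim\theta\int\lambda\ell|\nabla\Gamma_r|$. Since $\theta\le\varepsilon$, \eqref{gradG} completes the proof.
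\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Since $N(A)\ge1$, we may assume that $R$ is large.

\emph{Step 1: pasting.} Let $Z:=u^{A_R}-u$ and $\bar u:=u+\chi Z$. Then $\bar u=u^{A_R}$ on $A$, and $\bar u=u$ on $A^{(r_*)}$. So it suffices to bound $d_{\rm TV}(\bar u|_{D^c},u|_{D^c})$. The product rule gives
\[
 \partial_s\bar u=\tfrac12\Delta\bar u+(\sigma(\bar u)+e_0)\eta+e_1+\Div e_2,
\]
where
\[
 e_0:=(1-\chi)\sigma(u)+\chi\sigma(u^{A_R})-\sigma(\bar u),\qquad e_1:=\tfrac12Z\Delta\chi,\qquad e_2:=-Z\nabla\chi .
\]
These errors vanish off $\{\psi=1\}$, and $\Phi=1$ on that set. They are bounded by a multiple of $|Z|$. By Lemma \ref{lem:Lk},
\[
 \mathsf e:=\sup\{\|Z(s\,,x)\|_k:s\le t,\ \dist(x\,,A)\le r_*\}\lesssim\e^{-cR^2}.
\]

\emph{Step 2: the feedback.} Let $M\ge2$, and suppose that
\begin{equation}\label{constraint}
 M^2(\theta\ell_*)^\delta\le\varepsilon .
\end{equation}
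Call a time $s$ \emph{good} if, for all $x,y\in D$,
\[
 M^{-1}\le\sigma(u(s\,,x))\le M\quad\text{and}\quad|\sigma(u(s\,,x))-\sigma(u(s\,,y))|\le M|x-y|^\delta .
\]
Put $S(s\,,x):=\sigma(u(s\,,x))$ if $s$ is good and $x\in D$, and $S(s\,,x):=1$ otherwise. Then $S$ is predictable, and \eqref{constraint} implies \eqref{S}.

Write $\langle a\rangle_c:=(a\wedge c)\vee(-c)$. On the Banach space of predictable fields that vanish off $D$ and have $[w]_\Phi<\infty$, consider the map $w\mapsto\mathcal G(F_0(w)\,,F_1(w)\,,-e_2)$, where
\begin{align*}
 F_0(w)&:=\sigma(\bar u+w)-\sigma(\bar u)-e_0,\\
 F_1(w)&:=Vw+Sh_w+\Big\langle\frac{\sigma(\bar u+w)}S-1\Big\rangle_\varepsilon\,\langle Sh_w\rangle_{1/M}-e_1 .
\end{align*}
When $w$ is replaced by $w'$, the product of the truncated factors changes by at most $\lip(\sigma)|w-w'|+\varepsilon|Sh_{w-w'}|$. By Lemmas \ref{lem:lin} and \ref{lem:imitate}, the Lipschitz constant of our map is therefore at most
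\[
 C\varepsilon+\lip(\sigma)\big(C_k\lambda_*^{-\gamma/2}+C\lambda_*^{-1}\big),
\]
where $C$ depends only on $d$. We fix $\varepsilon\le1/5$ so that $C\varepsilon\le1/4$. We then require that $\ell_*\le\ell_2$, where $\ell_2\le\ell_1\wedge\ell_0(1)$ is so small that the second term is at most $1/4$. Neither choice depends on $M$.

The map is now a contraction, and its fixed point $w$ satisfies $[w]_\Phi\lesssim\mathsf e$. Put $h:=h_w$ and $\tilde u:=\bar u+w$. Off $D$ we have $\tilde u=\bar u$ and $h=0$. Moreover,
\begin{equation}\label{utilde}
 \partial_s\tilde u=\tfrac12\Delta\tilde u+\sigma(\tilde u)\eta+Sh+\Big\langle\frac{\sigma(\tilde u)}S-1\Big\rangle_\varepsilon\langle Sh\rangle_{1/M},\qquad\tilde u(0)\equiv1 .
\end{equation}

\emph{Step 3: the truncations are rarely active.} Let $\mathsf e':=\lambda_*\e^{\lambda_*t}\mathsf e$. Since $\lambda\Phi\le\lambda_*$, all of the forcing terms in the equations for $w$ and $\chi Z$, including $Vw$, have $L^k(\Omega)$ norm $\lesssim\mathsf e'$. So \eqref{Holder} and Kolmogorov's theorem give
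\[
 \E\sup_{[0,t]\times D}|\tilde u-u|\lesssim N(A)\mathsf e' .
\]
The geometric mean of \eqref{Holder} and the bound $\|w(s\,,y)\|_k\lesssim\mathsf e'\Phi(y)$ is
\[
 \|w(s\,,y)-w(s',y)\|_k\lesssim\mathsf e'\Phi(y)^{1/2}|s-s'|^\delta .
\]
Hence $\E\sup_{s\le t}|w(s\,,y)|\lesssim\mathsf e'\Phi(y)^{1/2}$. By \eqref{cost},
\[
 \E\sup_{s\le t}\tn{h(s)}\lesssim N(A)M\theta^{-C}\mathsf e' .
\]

Fix $m\ge2$. Let $\tau$ be the infimum of the times $s\le t$ at which one of the following three conditions fails, with $\tau:=t$ if there is no such time:
\[
 s\text{ is good},\qquad\lip(\sigma)\sup_D|\tilde u(s)-u(s)|\le\varepsilon/M,\qquad\tn{h(s)}\le M^{-m}.
\]
This is a stopping time. By Lemma \ref{lem:nondeg} and Markov's inequality,
\begin{equation}\label{tau}
 \P\{\tau<t\}\lesssim N(A)\big(M^{-m}+M^{m+1}\theta^{-C}\mathsf e'\big).
\end{equation}
Before time $\tau$ neither truncation is active on $D$. So the drift in \eqref{utilde} then equals $\sigma(\tilde u)h$.

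\emph{Step 4: change of measure.} Let $h'(s):=h(s)\bm 1\{\tn{h(s)}\le M^{-m}\}$, and let $u'$ solve \eqref{SHE} with $\eta+h'$ in place of $\eta$. Gronwall's lemma, applied to $\sup_x\|\bm 1_{\{s\le\tau\}}(\tilde u-u')(s\,,x)\|_2^2$, shows that $u'=\tilde u$ up to time $\tau$. Hence $u'|_{D^c}=\bar u|_{D^c}$ on $\{\tau=t\}$. Under the Girsanov measure $\mathrm Q$ of $h'$, the field $u'$ has the law that $u$ has under $\P$. So \eqref{Pinsker} and \eqref{tau} give
\begin{equation}\label{final}
 d_{\rm TV}(\bar u|_{D^c},u|_{D^c})\lesssim N(A)\Big(M^{-m}+M^{m+1}\theta^{-C}\lambda_*\e^{\lambda_*t-cR^2}\Big).
\end{equation}

It remains to choose parameters that satisfy \eqref{constraint}. Under (H1) or (H2), take $\theta=\varepsilon$, $M=R^{\delta/4}$ and $\ell_*=(\varepsilon/M^2)^{1/\delta}$. Then $\lambda_*$ is a constant multiple of $R$, and \eqref{final} is $\lesssim N(A)R^{-m\delta/4}$, where $m$ is arbitrary. Under (H3), take $m=2$, $\ell_*=\ell_2$, $\theta=(\varepsilon/M^2)^{1/\delta}$, and $M=\e^{c'R^2}$ with $c'$ small. Then \eqref{final} is $\lesssim N(A)\e^{-c'R^2}$.
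\end{proof}

\section{Proof of Theorems \ref{th:compare} and \ref{th:iff}}

\subsection{Comparison with the noise}

\begin{proof}[Proof of Theorem \ref{th:compare}]
The lower bound follows from Lemma \ref{lem:recover}. For the upper bound, put $Y_A:=u^{A_R}|_A$ and $Y_B:=u^{B_{R'}}|_B$. Since $A\subset B^{(r_*)}$, Theorem \ref{th:loc} for the set $B$ gives
\[
 d_{\rm TV}\big((u|_A\,,u|_B)\,,(u|_A\,,Y_B)\big)\le N(B)\mathcal E(R').
\]
Since $B_{R'}\subset A^{(r_*)}$, Lemma \ref{lem:recover} shows that $Y_B$ is a.s.\ a measurable function of $u|_{A^{(r_*)}}$. So Theorem \ref{th:loc} for the set $A$ gives
\[
 d_{\rm TV}\big((u|_A\,,Y_B)\,,(Y_A\,,Y_B)\big)\le N(A)\mathcal E(R).
\]
Now $Y_A$ is $\N(A_R)$-measurable and $Y_B$ is $\N(B_{R'})$-measurable. Finally, when the law of a pair changes by $b$ in total variation, its $\alpha$- and $\beta$-coefficients change by at most $3b$.
\end{proof}

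\subsection{Necessary conditions}

\begin{lemma}\label{lem:radial}
Suppose that $\hat f$ has a density which is a nonincreasing function of $|z|$, and that $\rho_f(A\,,A^{(r)})<1$ for some nonempty bounded open $A$ and some $r$. Then (H2) holds.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(A)$ with $\|\varphi\|_f>0$, and apply Lemma \ref{lem:cut} to $f*\varphi$. We obtain a compactly supported distribution $h\ne0$ with $\|h\|_*<\infty$. By the Riesz representation theorem, $\hat h=G\hat f$ for some $G\in L^2(\hat f)$. Since $\hat h$ is entire and nonzero, $\hat f>0$ a.e., and $\int|\hat h|^2/\hat f\,\d z<\infty$.

Choose a unit vector $v$ such that $\int_1^\infty(|\hat h|^2/\hat f)(sv)\,\d s<\infty$ and $s\mapsto\hat h(sv)$ is not identically zero. That function is entire, of exponential type, and of polynomial growth on $\R$. Therefore $\int_1^\infty s^{-2}\log^-|\hat h(sv)|\,\d s<\infty$; see \cite{Koosis}. Now use $\log^+(1/\hat f)\le|\hat h|^2/\hat f+2\log^-|\hat h|$.
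\end{proof}

\begin{lemma}\label{lem:fixed}
If $\sigma$ is constant, then for all open $A,B$ and all $R\ge1$,
\[
 \rho_f(A\,,B)\le2\pi\,\alpha\big(u(t)|_{A_R}\,,u(t)|_{B_R}\big)+C/R .
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma\equiv1$. Then $u(t)$ is Gaussian with spectral measure $(2\pi)^{-d}g^{-2}\hat f$, where $g(z):=|z|(1-\e^{-t|z|^2})^{-1/2}$. The function $g$ is Lipschitz, and $g\ge t^{-1/2}$.

Convolve $g$ with an even approximate identity at scale $1/R$ whose Fourier transform is smooth and supported in the open ball of radius $R$. The result is the Fourier transform of a real distribution $\kappa_R$ supported in that ball, and $|\hat\kappa_R/g-1|\le C/R$. For $X(\varphi):=\int u(t\,,x)(\kappa_R*\varphi)(x)\,\d x$ we obtain
\[
 \big|\Cov[X(\varphi)\,,X(\varphi')]-\langle\varphi\,,\varphi'\rangle_f\big|\le CR^{-1}\|\varphi\|_f\|\varphi'\|_f .
\]
If $\varphi\in C_c^\infty(A)$, then $X(\varphi)$ is a linear functional of $u(t)|_{A_R}$, and likewise for $B$. The inequality of Kolmogorov and Rozanov completes the proof.
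\end{proof}

\subsection{Proof of Theorem \ref{th:iff}}

The implications (b)$\Rightarrow$(c) and (b)$\Rightarrow$(d)$\Rightarrow$(e) are trivial. Theorem \ref{th:compare} and \eqref{KR} give (c)$\Rightarrow$(a).

Let $A$ be a test set and let $B:=A^{(r)}$. Then $A_R$ is a test set, and $B_{R'}\subset(A_R)^{(r-R-R')}$ for $r>R+R'$. In Lemma \ref{lem:fixed}, let $r\to\infty$ and then $R\to\infty$. This gives (e)$\Rightarrow$(a).

Assume (a). If $d=1$, then (H1) holds. If $d\ge2$, then (H2) holds, either by assumption or by Lemma \ref{lem:radial}. Since $N(B)=O(r^d)$, Theorem \ref{th:compare} with $R'=r/2$ gives
\[
 \alpha(\U(A)\,,\U(B))\le\rho_f\big(A_R\,,(A_R)^{(r/2-R)}\big)+3N(A)\mathcal E(R)+O(r^d)\mathcal E(r/2).
\]
Let $r\to\infty$ and then $R\to\infty$ to obtain (b).

Suppose next that $f$ has compact support. Then (a) holds, and $\N(A_{r/3})$ and $\N(B_{r/3})$ are independent for large $r$. So Theorem \ref{th:compare} gives $\beta(\U(A)\,,\U(B))=O(r^d)\mathcal E(r/3)$. This proves absolute regularity and both of the upper bounds.

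If the support of $f$ is not compact, then for every $r$ there are $\varphi\in C_c^\infty(A)$ and $\varphi'\in C_c^\infty(B)$ with $\langle\varphi\,,\varphi'\rangle_f>0$. The Brownian motions $W(\varphi)$ and $W(\varphi')$ have nonzero covariation, so their joint law is singular with respect to the product law. Hence $\beta(\U(A)\,,\U(B))=1$ by Lemma \ref{lem:recover}.

It remains to prove the lower bound $\e^{-Cr^2}$. By the It\^o--Walsh isometry,
\[
 \Cov[u(t\,,0)\,,u(t\,,x)]=\int_0^t\d s\int f(\d v)\ \bm p_{2(t-s)}(x+v)\,\E[\sigma(u(s\,,v))\sigma(u(s\,,0))].
\]
The expectation is continuous in $(s\,,v)$, and it is strictly positive by Lemma \ref{lem:nondeg}. Restrict the integral to $s\le t/2$ and to a ball of positive $f$-measure. This shows that the covariance is at least $c\,\e^{-C|x|^2}$. Now apply Davydov's inequality $|\Cov[X,Y]|\le8\,\alpha(X,Y)^{1/2}\|X\|_4\|Y\|_4$ \cite{Bradley} to the values of $u(t)$ at points of $A$ and $B$ that are at distance $r+O(1)$.\qed

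\subsection{Some examples}\label{sec:ex}

\begin{example}
Space-time white noise has $f=\delta_0$ and satisfies (H3). So for every $\sigma$ the solution is absolutely regular, at a Gaussian rate. Take $\sigma(u)=u$ to see that the same is true of the Hopf--Cole solution $\log u$ of the KPZ equation with flat initial data.
\end{example}

\begin{example}\label{ex:mod}
Suppose that $\hat f$ has a positive density with $|\log\hat f(z)-\log\hat f(z')|\le\omega(|z-z'|)$, where $\omega$ is as in (H2) and $\omega(0+)=0$. Then (H2) holds, and so does condition (a) of Theorem \ref{th:iff}.

Indeed, Ingham's theorem \cite{Ingham} provides a smooth $\varphi$, supported in the unit ball, with $\varphi(0)=1$ and $\int|\hat\varphi(z)|\e^{\omega(|z|)}\d z<\infty$. The measure $f_r:=\varphi(\bullet/r)f$ does not couple test functions whose supports are more than $r$ apart. So if $\dist(A\,,B)\ge r$, then
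\[
 \rho_f(A\,,B)\le\sup|\hat f_r/\hat f-1|\le\int|\hat\varphi(z)|\big(\e^{\omega(|z|/r)}-1\big)\d z\to0\qquad\text{as }r\to\infty .
\]
This covers the Bessel kernels $\hat f(z)=(1+|z|^2)^{-s}$, for $s\ge0$ with $s>(d-2)/2$.
\end{example}

\begin{example}
Let $\hat f(z)=\e^{-|z|^a}$ with $0<a\le2$, in any dimension. If $a<1$, then Example \ref{ex:mod} applies. If $a\ge1$, then (a) fails by Lemmas \ref{lem:Krein} and \ref{lem:radial}. So for every $\sigma$, the field $x\mapsto u(\bullet\,,x)$ is strongly mixing exactly when $a<1$. In particular the condition $f(\R^d)<\infty$, which gives the CLT of \cite{CKNP2}, does not give strong mixing.
\end{example}

\begin{example}
Let $f$ have compact support, and assume (H2) if $d\ge2$. Let $Y_0$ be any measurable functional of $u|_{[0,1]^d}$ with a finite moment of some order $p>2$. It could be a supremum, a hitting time capped at $t$, or the indicator of an arbitrary event. Let $Y_j$, $j\in\mathbb Z^d$, be its translates. By Theorem \ref{th:compare}, the mixing coefficients that appear in the CLTs of Ibragimov ($d=1$; see \cite{Bradley}) and Bolthausen \cite{Bolthausen} decay faster than every power. Therefore $N^{-d/2}\sum_{j\in[0,N)^d}(Y_j-\E Y_0)$ converges in distribution to a centered, possibly degenerate, normal law.
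\end{example}

\end{document}
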